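# Persistence exponents and the probability of majorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one of two independent uniform points of the simplex in $\mathbb R^n$ majorizes the other with probability $(C+o(1))\,n^{-1/4-\vartheta(0)}$. Here $\vartheta(0)$ is the persistence exponent of a critically damped oscillator driven by white noise, and $0.394<1/4+\vartheta(0)\le 0.4375$. This establishes the power law predicted by Cunden, Facchi, Florio and Gramegna. The best previous bound was $O((n/\log n)^{-1/16})$. More generally, we find exact asymptotics for i.i.d. samples conditioned on their sum, including all symmetric Dirichlet laws, and for second order stochastic dominance. Each relevant tail contributes an exponent $\vartheta(\gamma)$ that depends only on its extreme value index $\gamma$. We show that $\vartheta$ is strictly monotone, and we compute the decay exponent in several concrete cases.

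## 1. Introduction

Let $\xi,\xi'$ be independent, identically distributed random vectors in $\mathbb R^n$ whose coordinates have a fixed sum. We say that $\xi$ *majorizes* $\xi'$, and write $\xi\succ\xi'$, if for every $k$ the $k$ largest coordinates of $\xi$ add up to at least as much as those of $\xi'$. An equivalent condition (see [15]) is

$$\sum_{i=1}^n(r-\xi_i)_+\ \ge\ \sum_{i=1}^n(r-\xi'_i)_+\qquad\text{for all }r\in\mathbb R. \tag{1.1}$$

We study the asymptotics of $p_n:=\mathbb P(\xi\succ\xi')$.

The basic case is the uniform law on the simplex. There $p_n$ is the probability that one random pure quantum state can be converted into another by incoherent operations. Cunden, Facchi, Florio and Gramegna [3] proved that $p_n\to0$ by relating the smallest coordinates to an integrated random walk. From simulations, they predicted a power law with exponent close to $0.41$. Jain, Kwan and Michelen [10] proved $p_n=O((n/\log n)^{-1/16})$, using the persistence bounds of [5]. They also raised the case of Dirichlet laws, where their representation of the order statistics is not available. We prove that

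$$p_n\sim C\,n^{-1/4-\vartheta(0)},\qquad C\in(0,\infty), \tag{1.2}$$

where $\vartheta(0)$ is the persistence exponent of the stationary Gaussian process with correlation $(1+|t|/2)e^{-|t|/2}$. The term $1/4$ comes from the smallest coordinates, and $\vartheta(0)$ comes from the largest. We have no closed form for $\vartheta(0)$ or $C$.

The exponent $1/4$ for integrated random walks goes back to Sinai [20], and exact asymptotics for such walks are in [6]. For integer partitions, Pittel [18] showed that the probability of comparability tends to zero. Melczer, Michelen and Mukherjee [16] then obtained a polynomial upper bound from a Gaussian persistence estimate for the largest parts.

Our starting point is the method of Aurzada, Mukherjee and Zeitouni [1]. They identify the persistence exponent of an autoregressive process with the leading eigenvalue of the killed transition operator. An exponential weight makes this operator compact, and the Krein–Rutman theorem applies. We observe that near either end of the sample, on a logarithmic scale of ranks, the difference of the two sides of (1.1) is *exactly* an autoregressive process of order two in continuous time, once the sample size is made Poisson. Its coefficients vary slowly and its noise is only asymptotically Gaussian, so most of the work lies in showing that the eigenvalue still gives the answer up to a convergent factor. Our perturbation arguments borrow ideas from [2] and [12]. Killed Langevin processes with bounded position are studied in [13].

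The paper is organized as follows. Section 1.1 contains the operator results, and Section 1.2 describes the exponent. Section 2 states the theorems on majorization and stochastic dominance. Section 3 treats concrete laws, including (1.2). Sections 4–6 contain the proofs, in the same order.

### 1.1. Existence of the exponent

Consider the process $X=(U,V)$ solving

$$dU_t=V_t\,dt,\qquad dV_t=-\big(A(t)U_t+B(t)V_t\big)\,dt+dN_t, \tag{1.3}$$

with continuous coefficients $c=(A,B)$. Until Section 5, the noise $N$ is a standard Brownian motion. We say that $X$ *survives* on an interval if $U\ge0$ there, and we put $\mathbb H:=[0,\infty)\times\mathbb R$.

Let $\Lambda(c)$ be the drift matrix of (1.3), and fix $c_*\in(0,\infty)^2$. Let $-\kappa_*<0$ be the largest real part of an eigenvalue of $\Lambda(c_*)$, and set $\kappa:=3\kappa_*/4$. Choose an inner product on $\mathbb R^2$, with norm $|\cdot|$, and a compact neighbourhood $\mathcal N\subset(0,\infty)^2$ of $c_*$, such that

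$$\langle\Lambda(c)x,x\rangle\le-\kappa|x|^2\qquad\text{for all }c\in\mathcal N,\ x\in\mathbb R^2.$$

**Definition 1.1.** Let $w(x):=e^{|x|}$. Let $\mathcal B$ be the space of measurable functions on $\mathbb H$ with $\|g\|:=\sup|g|/w<\infty$. For coefficients with values in $\mathcal N$, put

$$G_{s,t}g(x):=\mathbb E\big[g(X_t);\ X\text{ survives on }[s,t]\ \big|\ X_s=x\big].$$

When $c$ is constant we write $P^c_{t-s}$ for $G_{s,t}$.

**Theorem 1.2.** *For each $c\in\mathcal N$ there exist*

- *a number $\theta(c)\ge0$,*
- *a continuous function $\varphi_c\in\mathcal B$, positive in the interior of $\mathbb H$,*
- *a measure $m_c$ of full support, with $m_c(w)<\infty$ and $m_c(\varphi_c)=1$,*

*such that the projection $\Pi_cg:=m_c(g)\varphi_c$ satisfies*

$$P_t^c\Pi_c=\Pi_cP_t^c=e^{-\theta(c)t}\Pi_c,\qquad \lim_{t\to\infty}\|e^{\theta(c)t}P_t^c-\Pi_c\|=0.$$

*The maps $c\mapsto\theta(c)$ and $c\mapsto\Pi_c$ are Lipschitz near $c_*$.*

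Integrating against the stationary Gaussian law shows that $\theta(c)$ is the persistence exponent of the stationary solution of (1.3). In particular, it does not depend on $c_*$ or on the norm. For $\gamma<1/2$ we define

$$\vartheta(\gamma):=\theta\big(\tfrac b2,\tfrac12+b\big),\qquad b:=\tfrac12-\gamma.$$

The drift matrix then has eigenvalues $-1/2$ and $-b$. For $\gamma\ge1/2$ we set $\vartheta(\gamma):=0$.

**Theorem 1.3.** *Let $b\in C^1(-\infty,0)$ satisfy $\sum_{k\ge1}\max_{[-k-1,-k]}|b'|<\infty$ and $b(-\infty)>0$. Put*

$$c:=\big(\tfrac b2+b',\ \tfrac12+b\big),\qquad c_*:=c(-\infty),\qquad \Theta(s,t):=\int_s^t\vartheta\big(\tfrac12-b(r)\big)\,dr, \tag{1.4}$$

*and $\hat G_{s,t}:=e^{\Theta(s,t)}G_{s,t}$. If $t_0$ is sufficiently negative, then $\sup_{s\le t\le t_0}\|\hat G_{s,t}\|<\infty$. Moreover, for each $t\le t_0$ there is a linear functional $\ell_t$ with $\ell_t(1)>0$ such that*

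$$\lim_{s\to-\infty}\|\hat G_{s,t}g-\ell_t(g)\varphi_{c_*}\|=0\qquad\text{for all }g\in\mathcal B.$$

### 1.2. Properties of the exponent

**Proposition 1.4.**

*(a) On $(-\infty,1/2)$, the function $\vartheta$ is locally Lipschitz and strictly decreasing, and $0<\vartheta(\gamma)\le\min(\frac12,\frac12-\gamma)$.*

*(b) For $\gamma<1/2$ we have $\vartheta(\gamma)=(1-2\gamma)\,\vartheta\big(\frac{-\gamma}{1-2\gamma}\big)$. As $\gamma\to0$, we have $\vartheta(\gamma)=(1-\gamma)\vartheta(0)+O(\gamma^2)$.*

*(c) We have $\vartheta(-1)=\frac14$, $\vartheta(\frac13)=\frac1{12}$ and $\frac1{4\sqrt3}\le\vartheta(0)\le\frac3{16}$.*

## 2. Results for majorization and stochastic dominance

Let $f$ be a probability density that is positive and $C^2$ on an open interval and vanishes outside it. Let $F$ be its distribution function and $Q:=F^{-1}$. For $t>0$ define

$$a_-(t):=e^{-t}Q'(e^{-t}),\qquad a_+(t):=e^{-t}Q'(1-e^{-t}),\qquad \gamma_\pm(t):=\frac{a_\pm'(t)}{a_\pm(t)}.$$

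We assume that

$$\sum_{k\ge1}\max_{[k,k+1]}|\gamma_\pm'|<\infty\qquad\text{and}\qquad\gamma_\pm(\infty)<\tfrac12. \tag{H}$$

By the von Mises criterion, $\gamma_-(\infty)$ and $\gamma_+(\infty)$ are the extreme value indices of the two tails. Put

$$\Theta_\pm(T):=\int_1^T\vartheta(\gamma_\pm(t))\,dt.$$

Under (H) there is $\epsilon\in(0,\frac12)$ such that $\gamma_\pm(t)\le\frac12-\epsilon$ for large $t$. Hence

$$|Q(u)|+|Q(1-u)|\le Cu^{-1/2+\epsilon},\qquad 0<u\le\tfrac12. \tag{2.1}$$

So $f$ has a mean $\mu$ and a finite variance. Also, $Q'(u)$ is bounded below by a power of $u(1-u)$, so $\int f^p=\int_0^1(Q')^{1-p}<\infty$ for some $p>1$. By Young's inequality, $f^{*n}$ is bounded and continuous for large $n$.

For large $n$, we define the *conditioned sample* as the vector with density $\prod_if(x_i)/f^{*n}(n\mu)$, with respect to $dx_1\cdots dx_{n-1}$, on the hyperplane $\sum_ix_i=n\mu$.

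**Theorem 2.1.** *Assume (H), and let $\xi,\xi'$ be independent conditioned samples. There is $C\in(0,\infty)$ such that*

$$\mathbb P(\xi\succ\xi')\sim C\exp\{-\Theta_-(\log n)-\Theta_+(\log n)\}.$$

Without the conditioning, (1.1) says that the empirical law of $\xi'$ dominates that of $\xi$ in the second order sense. For first order dominance, the ballot theorem gives the probability $1/(n+1)$ for every continuous law. At second order the lower tail determines the rate.

**Theorem 2.2.** *Assume (H), and let $\xi_1,\dots,\xi_n,\xi_1',\dots,\xi_n'$ be i.i.d. with density $f$. There is $C\in(0,\infty)$ such that (1.1) has probability asymptotic to $C\exp\{-\Theta_-(\log n)\}$.*

**Remark 2.3.** In all cases $e^{-\Theta_\pm(\log n)}$ is regularly varying with index $-\vartheta(\gamma_\pm(\infty))$. Proposition 1.4 gives more precise information in two situations.

(a) If $\int_1^\infty|\gamma_\pm(t)-\gamma_\pm(\infty)|\,dt<\infty$, then $e^{-\Theta_\pm(\log n)}\sim Cn^{-\vartheta(\gamma_\pm(\infty))}$.

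(b) If $\int_1^\infty\gamma_\pm(t)^2\,dt<\infty$, then $e^{-\Theta_\pm(\log n)}\sim C\,(a_\pm(\log n)/n)^{\vartheta(0)}$.

## 3. Exponents for concrete cases

In this section $C$ denotes a positive constant that depends on the law.

**Theorem 3.1.** *Let $\xi,\xi'$ be independent with the Dirichlet$(\alpha,\dots,\alpha)$ law on the simplex, where $\alpha>0$. Then*

$$\mathbb P(\xi\succ\xi')\sim C\,n^{-\vartheta(-1/\alpha)-\vartheta(0)}.$$

*The exponent $\vartheta(-1/\alpha)+\vartheta(0)$ is strictly decreasing in $\alpha$. For $\alpha=1$, which is the uniform law, it equals $\frac14+\vartheta(0)\in(0.394,\,0.4375]$.*

For some laws the exponent is explicit.

**Proposition 3.2.** *If $f=\mathbf 1_{(0,1)}$, then $p_n\sim Cn^{-1/2}$. If $f(x)=3(1+x)^{-4}$ on $(0,\infty)$, then $p_n\sim Cn^{-1/3}$. In both cases the probability in Theorem 2.2 is asymptotic to $Cn^{-1/4}$.*

The last example shows that the integrals in Theorem 2.1 cannot be replaced by pure powers.

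**Proposition 3.3.** *If $f$ is a normal density, then $p_n\sim C\,(n^2\log n)^{-\vartheta(0)}$.*

## 4. Proofs of the results of Section 1

Constants $C$ may change from line to line. They are uniform over coefficients with values in $\mathcal N$.

Let $\Phi_{s,t}$ be the flow of (1.3) without noise, and let $e_2:=(0,1)$. Then $\Phi_{s,t}$ has norm at most $e^{-\kappa(t-s)}$. Given $X_s=x$, we have $X_t=\Phi_{s,t}x+\int_s^t\Phi_{r,t}e_2\,dN_r$. Therefore

$$\mathbb E\,w(X_t)^2\le C\exp\{2e^{-\kappa(t-s)}|x|\},\qquad \mathbb E|X_t|^2\le e^{-2\kappa(t-s)}|x|^2+C. \tag{4.1}$$

The solution is a Lipschitz function of $x$ and of the path of $N$, in the uniform norm on bounded intervals. Wiener measure has full support. Consequently, for any smooth path $u(\cdot)$ with $(u,u')(s)=x$, the process $X$ stays uniformly close to $(u,u')$ on $[s,t]$ with positive probability. We call this the *support property*.

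**Lemma 4.1.** *Let $1\le t-s\le2$ and $X_s=x\in\mathbb H$. Let $\mathcal G_\varepsilon$ be the event that $U\ge-\varepsilon$ on $[s,t]$ and that $\max(U_\sigma,V_\sigma)\le\varepsilon$ for some $\sigma\in[s,t]$.*

*(a) Let $\tilde V$ be càdlàg and $\tilde U_r=\tilde U_s+\int_s^r\tilde V$, with $\tilde U_s\ge0$. Suppose that $|\tilde U-U|\le\varepsilon$ and $|\tilde V-V|\le\varepsilon$ on $[s,t]$. Then, off $\mathcal G_\varepsilon$, either both paths survive or neither does.*

*(b) There is $\beta\in(0,1)$ such that $\mathbb P(\mathcal G_\varepsilon)\le C\varepsilon^{2\beta}$, uniformly in $x$.*

*Proof.* (a) Suppose that exactly one path survives. Then $U\ge-\varepsilon$ throughout. At its exit time, the other path has position $0$ and non-positive velocity. At that time $\max(U,V)\le\varepsilon$.

(b) We may take $\varepsilon$ small. Put $\delta:=\varepsilon^{1/3}$, and let $\sigma$ be the first time at which $\max(U,V)\le\varepsilon$.

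The upper right entry of $\Phi_{y,y+r}$ is $r(1+O(r))$, which is non-negative for $r\le\delta$. Hence on $\mathcal G_\varepsilon$ we have

$$-\varepsilon\le U_{\sigma+r}\le C\varepsilon+I_r,\qquad 0\le r\le\min(\delta,t-\sigma),$$

where $I_r$ is the contribution of the noise after time $\sigma$. Given the past at time $\sigma$, the process $I$ is centred Gaussian. Its variance is of order $r^3$, and $|\mathrm{Corr}(I_r,I_{r'})|\le C(r/r')^{1/2}$ for $r<r'$.

First suppose that $\sigma\le t-\delta$. Fix a large $L$ and consider the times $r_j=\varepsilon^{2/3}L^j\le\delta$, $j\ge0$. There are $k\ge\log(1/\varepsilon)/(3\log L)$ of them. On $\mathcal G_\varepsilon$, each standardized $I_{r_j}$ is at least $-C_1$, where $C_1$ does not depend on $L$.

By Gershgorin's theorem, the correlation matrix of these variables has spectrum in $[1-\eta,1+\eta]$, where $\eta\to0$ as $L\to\infty$. Compare their joint density with that of independent centred Gaussians of variance $1+\eta$. This bounds the conditional probability by

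$$\Big[\Big(\frac{1+\eta}{1-\eta}\Big)^{1/2}\,\mathbb P(\zeta\ge-C_1)\Big]^k,$$

with $\zeta$ standard normal. For large $L$ the bracket is less than one, so the bound is at most a positive power of $\varepsilon$.

Now suppose that $\sigma>t-\delta$. Then either $I_{t-\sigma}>\delta$ or $|U_t|\le C\delta$. The first event has probability at most $C\delta$ by Chebyshev's inequality. So does the second, because $U_t$ is Gaussian with variance bounded below. ∎

With this $\beta$, define

$$\|g\|_\beta:=\|g\|+\sup_{0<|x-y|\le1}\frac{|g(x)-g(y)|}{w(x)|x-y|^\beta},\qquad\rho:=e^{-\kappa}<1.$$

**Lemma 4.2.** *Let $1\le t-s\le2$.*

*(a) We have $|G_{s,t}g|\le C\|g\|w^\rho$ and $\|G_{s,t}g\|_\beta\le C\|g\|$.*

*(b) If $\tilde G$ corresponds to coefficients $\tilde c$, then $\|G_{s,t}-\tilde G_{s,t}\|\le C\sup_{[s,t]}|c-\tilde c|$.*

*Proof.* (a) The first bound follows from (4.1). For the second, let $\varepsilon:=|x-y|\le1$. Let $z$ be the cubic polynomial with $(z,z')(s)=y-x$ and $(z,z')(t)=0$.

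If $X$ starts from $x$, then $X+(z,z')$ starts from $y$ and ends at $X_t$. It solves (1.3) with noise $N+\int h$, where $h:=z''+Bz'+Az=O(\varepsilon)$. The Cameron–Martin formula gives

$$G_{s,t}g(y)=\mathbb E\big[g(X_t)\,\mathcal D;\ U+z\ge0\text{ on }[s,t]\big],$$

with a density $\mathcal D$ satisfying $\mathbb E(\mathcal D-1)^2\le C\varepsilon^2$. By Lemma 4.1, (4.1) and Cauchy–Schwarz, this differs from $G_{s,t}g(x)$ by at most $C\|g\|w(x)\varepsilon^\beta$.

(b) Let $\mathcal H$ be the relative entropy of the two path laws started at $x$. By Girsanov's theorem and (4.1),

$$\mathcal H\le C(1+|x|^2)\sup|c-\tilde c|^2.$$

Relative entropy dominates the squared Hellinger distance. So every path functional $\Psi$ satisfies

$$|\mathbb E\Psi-\tilde{\mathbb E}\Psi|^2\le2\,(\mathbb E\Psi^2+\tilde{\mathbb E}\Psi^2)\,\mathcal H.$$

Take $\Psi=g(X_t)\mathbf 1_{\text{survival}}$, and use (4.1) together with $(1+|x|)w(x)^\rho\le Cw(x)$. ∎

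*Proof of Theorem 1.2.* Write $P=P_1^c$, and let $\mathcal C\subset\mathcal B$ be the subspace of continuous functions. By Lemma 4.2(a), the image under $P$ of the unit ball of $\mathcal B$ is locally equicontinuous and uniformly $o(w)$ at infinity. By the Arzelà–Ascoli theorem, $P:\mathcal B\to\mathcal C$ is compact.

By the support property, $P(x,\cdot)$ has full support for every interior point $x$. So a non-zero continuous $g\ge0$ with compact support in the interior satisfies $Pg\ge\delta g$ for some $\delta>0$. Thus the spectral radius $\lambda$ of $P$ is positive.

The Krein–Rutman theorem [4, Section 19] states that a compact positive operator on a Banach lattice, with spectral radius $\lambda>0$, has a non-zero positive eigenvector for $\lambda$, and so does its adjoint. Let $\varphi\in\mathcal C$ and $m\in\mathcal C^*$ be these eigenvectors. Then $\varphi>0$ in the interior.

Extend $m$ to $\mathcal B$ by $m=\lambda^{-1}mP$. If $g_j\downarrow0$ in $\mathcal B$, then $Pg_j\to0$ pointwise, and hence in norm by compactness. So $m$ is a measure. It does not charge the boundary, because the measures $P(x,\cdot)$ are absolutely continuous. The relation $mP=\lambda m$ now shows that $m$ has full support. Normalize so that $m(\varphi)=1$.

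Suppose that $Pg=zg$ with $|z|=\lambda$ and $g\ne0$. Then $P|g|\ge\lambda|g|$. Both sides are continuous and have the same $m$-integral, so they are equal. Hence $|Pg|=P|g|$, which forces $g$ to have constant argument. It follows that $z=\lambda$.

The same reasoning applied to $g-m(g)\varphi$, whose integral is zero, shows that $g=m(g)\varphi$. There is no Jordan block, since $(P-\lambda)g=\varphi$ would give $m(\varphi)=0$. Thus $\lambda$ is a simple eigenvalue, and the rest of the spectrum lies in a smaller disc. Consequently $\lambda^{-k}P^k\to\Pi_c$ in norm.

The projection $\Pi_c$ commutes with every $P_t^c$, so $P_t^c\varphi=\lambda(t)\varphi$. The function $\lambda(t)$ is multiplicative and locally bounded, so it equals $e^{-\theta t}$ with $\theta=-\log\lambda$. Convergence for real $t$ follows. We have $\theta\ge0$ because $P_t^c1\le1$.

Finally, $c\mapsto P_1^c$ is Lipschitz by Lemma 4.2(b). The Cauchy integral formula for the spectral projection [11] shows that $\Pi_c$ and $\theta(c)$ are Lipschitz near $c_*$. ∎

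*Proof of Theorem 1.3.* Write $\hat P^c_t:=e^{\theta(c)t}P_t^c$. Choose an integer $j$ and a neighbourhood of $c_*$ on which $\|\hat P_j^c(1-\Pi_c)\|\le\frac12$ and the Lipschitz bounds hold. Take $t_0$ so negative that $c(r)$ and $\bar c(r):=(b(r)/2,\frac12+b(r))$ lie in this neighbourhood for all $r\le t_0$.

Fix $t\le t_0$. For $k\ge0$ put

$$s_k:=t-kj,\qquad \Pi_k:=\Pi_{\bar c(s_k)},\qquad\varepsilon_k:=\max_{[s_{k+1},s_k]}|b'|.$$

The sum $\sum_k\varepsilon_k$ is bounded uniformly in $t$, and it tends to $0$ as $t\to-\infty$. By Lemma 4.2(b) and Theorem 1.2,

$$\|\hat G_{s_{k+1},s_k}-\hat P_j^{\bar c(s_k)}\|+\|\Pi_{k+1}-\Pi_k\|\le C\varepsilon_k.$$

Let $g_k:=\hat G_{s_k,t}g$, and split it as $y_k+z_k$ with $y_k:=\Pi_kg_k$. Then

$$\|y_{k+1}-y_k\|\le C\varepsilon_k\|g_k\|,\qquad\|z_{k+1}\|\le\tfrac12\|z_k\|+C\varepsilon_k\|g_k\|.$$

Hence $\|y_k\|+\|z_k\|\le C\|g\|\prod_{i<k}(1+C\varepsilon_i)\le C\|g\|$. Together with (4.1), this proves the uniform bound.

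It also follows that $z_k\to0$ and that $y_k$ converges. The limit lies in the range of $\Pi_{c_*}$, and we write it as $\ell_t(g)\varphi_{c_*}$.

For $s\in[s_{k+2},s_{k+1}]$ we have $\hat G_{s,t}g=\hat G_{s,s_k}g_k$. Lemma 4.2(b) gives $\|\hat G_{s,s_k}-\hat P^{c_*}_{s_k-s}\|\to0$. Since $\hat P^{c_*}_r\varphi_{c_*}=\varphi_{c_*}$, the convergence holds for real $s\to-\infty$.

Lastly,

$$\ell_t(1)\varphi_{c_*}=\Pi_01+O\Big(\sum_k\varepsilon_k\Big)\longrightarrow m_{c_*}(1)\varphi_{c_*}\qquad\text{as }t\to-\infty.$$

So $\ell_t(1)>0$ for all $t\le t_0$, after decreasing $t_0$ if necessary. ∎

*Proof of Proposition 1.4.* (a) The Lipschitz property is part of Theorem 1.2.

Suppose the drift matrix has eigenvalues $-r_1,-r_2<0$. Then $V+r_2U$ is an Ornstein–Uhlenbeck process of rate $r_1$. As long as it stays positive, $U$ cannot become negative. From a positive start, it stays positive up to time $t$ with probability of order $e^{-r_1t}$. So $\theta\le r_1$, and by symmetry $\theta\le r_2$.

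For strict monotonicity, let $\tilde b<b$ be close to $b$, and let $\tilde c,c$ be the corresponding coefficients. Let $O$ be an Ornstein–Uhlenbeck process of rate $\frac12$ started at $y$, and solve

$$U'=O-bU,\qquad\tilde U'=O-\tilde b\tilde U,\qquad U_0=\tilde U_0=u\ge0.$$

These are the two processes in question. We have $(\tilde U-U)'=-\tilde b(\tilde U-U)+(b-\tilde b)U$, so $\tilde U\ge U$ while $U$ survives.

The function $\psi(u,y):=\varphi_c(u,y-bu)$ is non-decreasing in $u$, being a limit of multiples of survival probabilities. Hence

$$\mathbb E[\psi(\tilde U_1,O_1);\ \tilde U\text{ survives on }[0,1]]\ \ge\ e^{-\theta(c)}\psi(u,y). \tag{4.2}$$

For $u>0$ the inequality is strict. Indeed, take a smooth path $U$ that is positive except for a zero at time $\frac12$. Then $\tilde U>0$ on $[0,1]$. A small perturbation makes $U$ exit while $\tilde U$ stays positive, and the support property applies.

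Now integrate (4.2) against $m_{\tilde c}$, in the coordinates $(u,v)=(u,y-\tilde bu)$. The integrals are finite, because $\varphi_c\le Cw^\rho$ and $\tilde b$ is close to $b$. We obtain $\theta(\tilde c)<\theta(c)$. Together with continuity, this shows that $\vartheta$ is strictly decreasing. Since $\vartheta\ge0$, it is also positive.

(b) A linear change of time gives $\theta(r^2A,rB)=r\,\theta(A,B)$. Taking $r=1/(2b)$ maps the rates $(\frac12,b)$ to $(\frac1{4b},\frac12)$, which proves the identity. Taking $r=1/(1-\gamma)$ gives

$$\vartheta(\gamma)=(1-\gamma)\,\theta\Big(\frac14-\frac{\gamma^2}{4(1-\gamma)^2},\,1\Big).$$

The expansion follows because $\theta$ is Lipschitz near $(\frac14,1)$.

(c) For $\gamma=-1$, the process $e^{3t/2}U_t$ is an integrated Brownian motion evaluated at time $e^t$. From a positive start, integrated Brownian motion stays positive up to time $T$ with probability of order $T^{-1/4}$; see [9, 20]. So $\vartheta(-1)=\frac14$, and (b) gives $\vartheta(\frac13)=\frac1{12}$.

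Put $s=|t|/2$. The stationary correlations for $\gamma=0$ and $\gamma=-1$ are $(1+s)e^{-s}$ and $\frac32e^{-s}-\frac12e^{-3s}$. We claim that

$$\operatorname{sech}s\ \le\ (1+s)e^{-s}\ \le\ \tfrac32e^{-s/\sqrt3}-\tfrac12e^{-\sqrt3s}.$$

The left inequality is equivalent to $\tanh s\le s$.

For the right one, put $r=s/\sqrt3$. The right side minus the middle vanishes at $0$ and at $\infty$. Its derivative has the sign of $(2-\sqrt3)r-\log(\sinh r/r)$. This concave function vanishes at $0$ and is first positive and then negative. The claim follows.

The stationary Gaussian process with correlation $\operatorname{sech}(t/2)$ has persistence exponent $3/16$. This value was found in [19] and proved in [7]. Slepian's inequality now gives both bounds on $\vartheta(0)$. ∎

## 5. Proofs of the results of Section 2

### 5.1. The contribution of one tail

Let $\mathcal P,\mathcal P'$ be independent Poisson processes of intensity $n$ on $(0,1)$. For $J\subset(0,1)$ put

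$$Z_J:=n^{-1/2}\int_J(1,Q(u))\,\big(\mathcal P(du)-n\,du\big)\in\mathbb R^2.$$

Define $Z_J'$ in the same way from $\mathcal P'$, and let $\mathbf Z_J:=(Z_J,Z_J')$. The covariance matrix $\Gamma_J$ of $Z_J$ does not depend on $n$.

With $\Delta(u)=(\Delta_1(u),\Delta_2(u)):=Z_{(0,u]}-Z'_{(0,u]}$, set

$$Y(u):=Q(u)\Delta_1(u)-\Delta_2(u)=\int_0^u\Delta_1\,dQ.$$

Then $\sqrt n\,Y(u)$ is the difference of the two sides of (1.1) at $r=Q(u)$, for the samples $Q(\mathcal P)$ and $Q(\mathcal P')$.

For $t<0$ put $a(t):=a_-(-t)=e^tQ'(e^t)$ and $b(t):=\frac12-\gamma_-(-t)=\frac12+a'(t)/a(t)$. Define

$$U_t:=\frac{Y(e^t)}{a(t)\sqrt{2e^t}},\qquad V_t:=\frac{\Delta_1(e^t)}{\sqrt{2e^t}}-b(t)U_t.$$

Differentiation shows that $X=(U,V)$ solves (1.3) with the coefficients (1.4) and with noise

$$dN_t=(2e^t)^{-1/2}\,d\Delta_1(e^t).$$

This noise makes symmetric jumps of size $(2ne^t)^{-1/2}$ at rate $2ne^t$. Note also that $X_t$ is an invertible linear function of $\Delta(e^t)$, and that this function does not depend on $n$.

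Let $T:=\log n$ and $\mathcal E(t):=\{Y\ge0\text{ on }(0,e^t]\}$. By Proposition 1.4(a), $\theta(c_*)\le\kappa_*<2\kappa$. So we can fix $t_0<-1$ such that Theorem 1.3 applies and

$$\bar\theta:=\sup_{t\le t_0}\vartheta\big(\tfrac12-b(t)\big)<2\kappa. \tag{5.1}$$

Any sufficiently negative $t_0$ will do. The aim of this subsection is the following result.

**Proposition 5.1.** *As $n\to\infty$, the measures*

$$e^{\Theta(-T,t_0)}\,\mathbb P\big(\mathcal E(t_0),\ \mathbf Z_{(0,e^{t_0}]}\in\cdot\,\big)$$

*converge weakly to a finite, non-zero, absolutely continuous measure on $\mathbb R^4$. The limit is carried by the half-space on which $Y(e^{t_0})>0$.*

Let $K_{s,t}$ be the operator of Definition 1.1 for the jump noise, and let $\hat K_{s,t}:=e^{\Theta(s,t)}K_{s,t}$. For bounded deterministic $h$ and $s\ge-T$,

$$\log\mathbb E\exp\int_s^th\,dN=\int_s^t2ne^r\Big(\cosh\frac{h(r)}{\sqrt{2ne^r}}-1\Big)dr\le C\int_s^th^2,$$

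where $C$ depends only on $\sup|h|$. Therefore (4.1) also holds for the jump noise, uniformly in $n$, when $-T\le s\le t\le t_0$.

**Lemma 5.2.** *The following hold uniformly in $n$ and in $-T\le s\le t\le t_0$.*

*(a) $\|\hat K_{s,t}\|\le C$.*

*(b) If $t-s\ge1$, then $\|(\hat K_{s,t}-\hat G_{s,t})g\|\le Ce^{-\beta(s+T)/6}\|g\|_\beta$.*

*(c) $\hat K_{s,t}1(x)\le C(1+|x|^2)$.*

*Proof.* We first prove (b) for $1\le t-s\le2$. Put $L:=ne^s\ge1$. The increments of $\sqrt n\,\Delta_1$ over $[e^s,e^t]$ form a simple random walk of jump rate one, run for a time of order $L$.

By the Komlós–Major–Tusnády theorem [8], this walk can be coupled with a Brownian motion so that their distance stays below $L^{1/3}$, except with probability $C/L$. Integration by parts then couples $N-N_s$ with a standard Brownian motion to within $CL^{-1/6}$. The two solutions of (1.3) started from $x$ are therefore within $\varepsilon:=CL^{-1/6}$ of each other.

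We may assume $\varepsilon\le1$, since otherwise (4.1) suffices. By Lemma 4.1, the two solutions are close and survive or die together, outside an event of probability at most $C/L+C\varepsilon^{2\beta}$. Cauchy–Schwarz and (4.1) bound the contribution of that event by $C\varepsilon^\beta\|g\|w(x)$. On its complement we use the Hölder bound on $g$. This proves (b) for one step.

In general, choose $s=r_0<\dots<r_k=t$ with all steps in $[1,2]$. Then

$$\hat K_{s,t}-\hat G_{s,t}=\sum_{i=0}^{k-1}\hat K_{s,r_i}\big(\hat K_{r_i,r_{i+1}}-\hat G_{r_i,r_{i+1}}\big)\hat G_{r_{i+1},t}.$$

Theorem 1.3 and Lemma 4.2(a) give $\|\hat G_{r_{i+1},t}g\|_\beta\le C\|g\|_\beta$. Hence

$$\|(\hat K_{s,t}-\hat G_{s,t})g\|\le C\|g\|_\beta\sum_{i<k}e^{-\beta(r_i+T)/6}\|\hat K_{s,r_i}\|. \tag{5.2}$$

Take $g=w$. We have $\|w\|_\beta<\infty$, and $\|\hat K_{s,t}\|=\|\hat K_{s,t}w\|$ by positivity. Thus

$$\|\hat K_{s,r_k}\|\le C+C\sum_{i<k}e^{-\beta i/6}\|\hat K_{s,r_i}\|,$$

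and the same holds with any smaller index in place of $k$. The discrete Gronwall inequality gives (a); intervals shorter than one are covered by (4.1). Inserting (a) into (5.2) gives (b).

For (c), let $w_2(x):=1+|x|^2$. By (4.1) and (5.1),

$$\hat K_{r,r+1}w_2(x)\le e^{\bar\theta-2\kappa}|x|^2+C\le w_2(x)$$

outside some fixed ball. By (a), there is $C_1$ such that $\hat K_{s,t}1\le C_1$ on that ball for all $s,t$. We may also assume that $\hat K_{s,t}1\le C_1$ everywhere when $t-s<1$. Induction in unit steps, using $\hat K_{s,t}=\hat K_{s,s+1}\hat K_{s+1,t}$, gives $\hat K_{s,t}1\le C_1w_2$. ∎

Part (c) is needed because $X_{-T}$ may have only polynomial moments. Initial laws with very heavy tails can destroy a persistence exponent, as shown in [1, Proposition 2.5].

*Proof of Proposition 5.1.*

**Step 1: the first few points.** Realize $\mathcal P$ and $\mathcal P'$ for all $n$ at once, by dividing two unit Poisson processes on $(0,\infty)$ by $n$. A point $\eta\le e^r$ of one of these unit processes contributes

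$$\pm\int_{\log\eta}^r\frac{a(y-T)}{a(-T)}\,dy$$

to $\sqrt n\,Y(e^{r-T})/a(-T)$. The integrand converges locally uniformly to $e^{-\gamma_-(\infty)y}$. For fixed $\tau\ge0$, only finitely many points lie below $e^\tau$. Hence $X_{\tau-T}$ converges almost surely.

The indicator of $\mathcal E(\tau-T)$ also converges almost surely. Indeed, $Y$ vanishes up to the first point and is monotone between consecutive points. So the event is decided by the signs of $Y$ at the later points and at the endpoint. If there is at least one point, each limiting value is strictly monotone in the position of the first point. It is therefore almost surely non-zero.

For $y\le0$ and large $n$, the integrand is at most $e^{(1/2-\epsilon)|y|}$. Thus

$$|X_{-T}|\le CH,\qquad H:=\sum_{\eta\le1}\eta^{-1/2+\epsilon},$$

where the sum runs over both unit processes. The variable $H$ does not depend on $n$, and $\mathbb EH^2<\infty$.

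**Step 2: convergence of the killed law.** For $-T\le t\le t_0$ let

$$\nu_t^n:=e^{\Theta(-T,t)}\,\mathbb P(\mathcal E(t),\ X_t\in\cdot\,).$$

Define $\nu_t^{n,R}$ in the same way, with the additional restriction $H\le R$. By the Markov property and Lemma 5.2(a),(c),

$$\nu_t^{n,R}(w)\le C_R,\qquad(\nu_t^n-\nu_t^{n,R})(1)\le C\,\mathbb E[1+H^2;\,H>R]. \tag{5.3}$$

Fix $t\le t_0$, a bounded Lipschitz function $g$ and $\tau\ge0$. Put $s:=\tau-T$ and $\varphi:=\varphi_{c_*}$. Lemma 5.2(b) and Theorem 1.3 give, as $n\to\infty$,

$$\nu_t^{n,R}(g)=\nu_s^{n,R}(\hat K_{s,t}g)=\ell_t(g)\,\nu_s^{n,R}(\varphi)+o(1)+O(e^{-\beta\tau/6}).$$

The last constant depends on $R$ and $g$, but not on $\tau$ or $n$.

The quantity $\nu_s^{n,R}(\varphi)$ converges. This follows from Step 1, the uniform integrability given by (4.1), and $\Theta(-T,s)\to\theta(c_*)\tau$. Since $\tau$ is arbitrary, $\nu_t^{n,R}(g)$ converges.

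By (5.3), the measures $\nu_t^n$ are bounded and tight, and the restriction $H\le R$ can be removed. So $\nu_t^n$ converges weakly to a finite measure $\nu_t$.

**Step 3: the limit is not zero.** With $s=\tau-T$, consider the following event. The process $\mathcal P'$ has no point in $(0,e^s]$. The process $\mathcal P$ has exactly $\lceil\sqrt{2e^\tau}\rceil$ points there, all of them in $[e^{s-2},e^{s-1}]$.

This event has a positive probability that does not depend on $n$. On it, $\mathcal E(s)$ holds and $X_s\in\mathcal K$. Here $\mathcal K$ is a compact subset of the interior of $\mathbb H$ that depends on neither $\tau$ nor $n$. On $\mathcal K$ we have

$$\hat K_{s,t}1\ \ge\ \ell_t(1)\min_{\mathcal K}\varphi-o(1)-Ce^{-\beta\tau/6}.$$

Fixing a large $\tau$ gives $\nu_t(1)>0$.

**Step 4: the remaining two coordinates.** Put $\Sigma_J:=Z_J+Z_J'$. It suffices to prove the convergence for the pair $(X_{t_0},\Sigma_{(0,e^{t_0}]})$.

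Fix $t\le t_0-1$ and let $J:=(e^t,e^{t_0}]$. The noise on $[t,t_0]$ and the vector $\Sigma_J$ are independent of the points in $(0,e^t]$. They are uncorrelated with each other. By the functional central limit theorem, they converge to a Brownian motion and an independent Gaussian vector of covariance $2\Gamma_J$.

Apply Lemma 4.1 on consecutive intervals of length between 1 and 2. It shows that, in the limit, survival is almost surely a continuous function of the starting point and the noise. So the law of $(X_{t_0},\Sigma_J)$ on $\mathcal E(t_0)$, multiplied by $e^{\Theta(-T,t_0)}$, converges to

$$(\nu_t\hat G_{t,t_0})\otimes\mathrm N(0,2\Gamma_J).$$

The first factor must be $\nu_{t_0}$. This measure is absolutely continuous, because each $\hat G_{t,t_0}(x,\cdot)$ is.

It remains to show that $\Sigma_{(0,e^t]}$ is negligible. Split $(0,e^t]$ into $(0,1/n]$ and intervals $(e^r,e^{r'}]$ with $1\le r'-r\le2$. Let $I$ be one of these pieces. Use (5.3) before $I$, Cauchy–Schwarz and (4.1) on $I$, and Lemma 5.2(a) after $I$. For the first piece, use $|X_{-T}|\le CR$ instead of (5.3) and (4.1). This gives

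$$e^{\Theta(-T,t_0)}\,\mathbb E\big[|\Sigma_I|;\ \mathcal E(t_0),\,H\le R\big]\le C_R\big(\mathbb E|\Sigma_I|^2\big)^{1/2}\le C_R\Big(\int_I(1+Q^2)\Big)^{1/2}.$$

By (2.1), these bounds add up to at most $C_Re^{\epsilon t}$. Let $n\to\infty$, then $t\to-\infty$, and then $R\to\infty$. The pair $(X_{t_0},\Sigma_{(0,e^{t_0}]})$ has limiting measure $\nu_{t_0}\otimes\mathrm N(0,2\Gamma_{(0,e^{t_0}]})$, which has all the stated properties. ∎

### 5.2. Joining the two tails

We first describe the conditioning. For an interval $J\subset(0,1)$, an integer $k\ge1$ and $s\in\mathbb R$, put $z:=n^{-1/2}\big((k,s)-n\int_J(1,Q)\big)$. Let $\mathbb Q^n_{J,z}$ be the measure

$$n\,e^{-n|J|}\frac{n^k}{k!}\prod_{i=1}^kf(x_i)\mathbf 1_{Q(J)}(x_i)\,dx_1\cdots dx_{k-1}\qquad\text{on }\{x_1+\dots+x_k=s\}.$$

We regard it as a measure on the point configurations $\{F(x_i)\}\subset J$. It is zero if $k\le0$. Write $d^n_J(z)$ for its total mass. After normalization, $\mathbb Q^n_{(0,1),0}$ is the law of the conditioned sample.

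Gnedenko's local limit theorem [17, Chapter VII] states the following. If a density has finite variance and a bounded convolution power, then the densities of its standardized sums converge uniformly to the normal density. Together with Stirling's formula, it gives

$$d^n_{(0,1)}(0)\to d_{(0,1)}(0)>0,\qquad\sup_z|d^n_J(z)-d_J(z)|\to0\quad\text{if }\bar J\subset(0,1), \tag{5.4}$$

where $d_J$ is the density of $\mathrm N(0,\Gamma_J)$.

Let $J''\subset J$ be a subinterval and $J':=J\setminus J''$. By Fubini's theorem, the restriction of $\mathbb Q^n_{J,z}$ to configurations that meet $J''$ is obtained as follows:

$$\text{sample }\mathcal P\text{ on }J',\text{ and then integrate against }\mathbb Q^n_{J'',\,z-Z_{J'}}. \tag{5.5}$$

For bounded $z$ we have $k\asymp n$. Since $f$ has a bounded convolution power, the configurations that miss $J''$ have mass at most $Cn(|J'|/|J|)^k$. This is exponentially small in $n$.

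The next lemma is a version of Liggett's conditional invariance principle [14].

**Lemma 5.3.** *Let $J=(v,v')$ with $0<v<v'<1$, and let $z_n\to z$ through values corresponding to integer $k$. Under the normalized measure $\mathbb Q^n_{J,z_n}$, the process $u\mapsto Z_{(v,u]}$ converges in law. The limit is the continuous centred Gaussian process with independent increments and covariances $\Gamma_{(v,u]}$, pinned at $z$ at time $v'$.*

*Proof.* Fix $u_0\in J$. By (5.5), up to an exponentially small error, the law of the process on $[v,u_0]$ has density

$$d^n_{(u_0,v')}\big(z_n-Z_{(v,u_0]}\big)\big/d_J^n(z_n)$$

with respect to its unconditioned law. By (5.4) and the functional central limit theorem, it converges to the pinned process on $[v,u_0]$. The same argument applies to the increments on $[u_0,v']$. Two overlapping intervals give tightness on $[v,v']$, and letting $u_0\uparrow v'$ identifies the limit. ∎

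*Proof of Theorem 2.1.* Choose one $t_0$ that works for both $f(x)$ and $f(-x)$. Put $v:=e^{t_0}$ and

$$J_-:=(0,v],\qquad J:=(v,1-v),\qquad J_+:=[1-v,1).$$

For two samples with the same size and the same sum, the difference of the two sides of (1.1) also equals $\sum_i(\xi_i-r)_+-\sum_i(\xi_i'-r)_+$. So majorization is the intersection of three events:

- $\mathcal E_-:=\mathcal E(t_0)$, which depends only on the points in $J_-$;
- the corresponding event $\mathcal E_+$ for the reflected samples, which depends only on the points in $J_+$;
- the event that $Y\ge0$ on $\bar J$.

Given $\mathbf y_\pm=\mathbf Z_{J_\pm}$, put $(z,z'):=-\mathbf y_--\mathbf y_+$. Let $q_n(\mathbf y_-,\mathbf y_+)$ be the mass of the third event under $\mathbb Q^n_{J,z}\otimes\mathbb Q^n_{J,z'}$. By (5.5), for some $\delta>0$,

$$d^n_{(0,1)}(0)^2\,p_n=\mathbb E\big[\mathbf 1_{\mathcal E_-}\mathbf 1_{\mathcal E_+}\,q_n(\mathbf Z_{J_-},\mathbf Z_{J_+})\big]+O(e^{-\delta n}). \tag{5.6}$$

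The two tails are independent under the Poisson law. Let $\pi_-$ and $\pi_+$ be the limiting measures for $\mathbf Z_{J_-}$ and $\mathbf Z_{J_+}$ given by Proposition 5.1.

The functions $q_n$ are uniformly bounded by (5.4). Along convergent sequences of arguments, Lemma 5.3 gives

$$q_n\to q:=d_J(z)\,d_J(z')\,\mathbb P\big(\min_{\bar J}Y\ge0\big), \tag{5.7}$$

where $Y$ is now built from the pinned Gaussian processes. This requires that $\min_{\bar J}Y$ have no atom at $0$.

To check this, subtract $h$ from the second coordinate of $\mathbf y_-$ and add $h$ to that of $\mathbf y_+$. This leaves $(z,z')$ unchanged and adds $h$ to $Y$. So an atom at $0$ occurs for at most countably many $h$. Since $\pi_\pm$ are absolutely continuous, (5.7) holds at $\pi_-\otimes\pi_+$-almost every point.

By the extended continuous mapping theorem, (5.6) yields

$$p_n\exp\Big\{\int_{-t_0}^{\log n}\big[\vartheta(\gamma_-(t))+\vartheta(\gamma_+(t))\big]dt\Big\}\longrightarrow d_{(0,1)}(0)^{-2}\iint q\,d\pi_-\,d\pi_+.$$

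It remains to see that $q>0$ almost everywhere. Both end values $Y(v)$ and $Y(1-v)$ are determined by $\mathbf y_\pm$, and they are positive almost everywhere by Proposition 5.1.

In the Gaussian limit, $Y(u)=Y(v)+\int_v^u\Delta_1\,dQ$. Here $\Delta_1$ is a Brownian motion of variance parameter $2$, conditioned on its two end values and on $\int_J\Delta_1\,dQ$. The conditioning on $Z+Z'$ plays no role, by independence.

The support of this Gaussian law consists of all continuous paths that satisfy the three linear constraints. There is a strictly positive $C^1$ function with the prescribed end values and end derivatives of $Y$. Hence $q>0$. ∎

*Proof of Theorem 2.2.* Now we condition $\mathcal P$ and $\mathcal P'$ only on having $n$ points each. The probability of this is asymptotic to $1/(2\pi n)$.

Given $\mathbf Z_{J_-}=\mathbf y$, let $\tilde q_n(\mathbf y)$ be $n$ times the probability that the points in $(v,1)$ complete both samples to size $n$ and that $Y\ge0$ on $(v,1)$. The probability we want is asymptotic to $2\pi\,\mathbb E[\mathbf 1_{\mathcal E_-}\tilde q_n(\mathbf Z_{J_-})]$.

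By Stirling's formula, $n$ times the probability of the required counts is uniformly bounded. It has a positive limit along convergent sequences of arguments.

Given the counts, the points in $(v,1)$ are i.i.d. uniform. So $\Delta_1$ converges to a Brownian bridge from $\Delta_1(v)$ to $0$. For bounded $\mathbf y$ we also have $\mathbb E|\Delta_1(u)|\le C\sqrt{1-u}$. Moreover $\int_v^1\sqrt{1-u}\,dQ(u)<\infty$, because $\gamma_+(\infty)<\frac12$. Hence the convergence holds in $L^1(dQ)$, and $Y$ converges in the uniform norm on $[v,1)$.

Shifting $Y(v)$ as above shows that $\inf Y$ has no atom at $0$ for $\pi_-$-almost every $\mathbf y$. Proposition 5.1 now gives the convergence.

For positivity, note that the support of the bridge in $L^1(dQ)$ contains every smooth path that starts at $\Delta_1(v)$ and vanishes near $1$. Among these are paths with $\int_v^1|\Delta_1|\,dQ<Y(v)$. Near such a path, $\inf Y>0$. ∎

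## 6. Proofs for the concrete cases

Put $h:=(1-F)/f$ and $x(t):=Q(1-e^{-t})$. Then $x'(t)=a_+(t)=h(x)$, so

$$\gamma_+(t)=h'(x),\qquad\gamma_+'(t)=h(x)h''(x). \tag{6.1}$$

*Proof of Theorem 3.1.* Take $f(x)=x^{\alpha-1}e^{-x}/\Gamma(\alpha)$ on $(0,\infty)$. The conditioned sample divided by $n\alpha$ has the Dirichlet law, and majorization is invariant under scaling.

Near $0$, the function $F^{1/\alpha}$ is analytic with positive derivative. Let $\psi$ be its inverse, so that $Q(u)=\psi(u^{1/\alpha})$. With $y=e^{-t/\alpha}$ we get

$$\gamma_-(t)=-\frac1\alpha\Big(1+\frac{y\,\psi''(y)}{\psi'(y)}\Big).$$

Hence $\gamma_-(t)+1/\alpha$ and $\gamma_-'(t)$ are both $O(e^{-t/\alpha})$.

For the upper tail, $h(x)=\int_0^\infty(1+y/x)^{\alpha-1}e^{-y}\,dy$. Thus $h\to1$, $h'=O(x^{-2})$ and $h''=O(x^{-3})$, and $x(t)\sim t$. By (6.1), $\gamma_+(t)=O(t^{-2})$ and $\gamma_+'(t)=O(t^{-3})$.

So (H) holds, and Remark 2.3(a) applies to both tails. Theorem 2.1 and Proposition 1.4 complete the proof. ∎

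*Proof of Proposition 3.2.* For the uniform density, $\gamma_\pm\equiv-1$. For the second density, $Q(u)=(1-u)^{-1/3}-1$, so

$$\gamma_+\equiv\frac13,\qquad\gamma_-(t)=-1-\frac{4}{3(e^t-1)}.$$

Apply Theorems 2.1 and 2.2 with Remark 2.3(a), using $\vartheta(-1)=\frac14$ and $\vartheta(\frac13)=\frac1{12}$. ∎

*Proof of Proposition 3.3.* We may take $f$ standard normal. Then $h(x)=\int_0^\infty e^{-xy-y^2/2}\,dy$, so $h\sim1/x$, $h'=O(x^{-2})$ and $h''=O(x^{-3})$. Also $x(t)\sim\sqrt{2t}$.

By (6.1) and symmetry, $\gamma_\pm(t)=O(1/t)$, $\gamma_\pm'(t)=O(t^{-2})$ and $a_\pm(t)\sim(2t)^{-1/2}$. So (H) holds. By Remark 2.3(b), each tail contributes a constant multiple of $(n\sqrt{\log n})^{-\vartheta(0)}$ in Theorem 2.1. ∎
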